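\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}

\title[Gessel walks between arbitrary points]{Closed forms for Gessel walks between arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gessel's formula counts the quarter-plane walks with West, East, South-West and North-East steps that go from the origin to the origin. We extend it to an arbitrary starting point and an arbitrary end point, and we determine all pairs of points for which the answer is a finite sum of hypergeometric terms. A special case is the formula conjectured by Petkov\v sek and Wilf in 2008 for walks ending at $(0,k)$. We also settle the conjectures made by Gessel in 2013. The polynomials $p_j$ that he predicted exist and have the predicted degree, but their coefficients are all positive if and only if $j\leq 8$.
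\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
In this article, a Gessel walk is a path in $\NN^2=\{0,1,2,\ldots\}^2$ with steps $\pm(1,0)$ and $\pm(1,1)$, and it may start anywhere. Let $q(P',P;n)$ be the number of such walks of length $n$ from $P'=(i',j')$ to $P=(i,j)$, and let $O=(0,0)$. With $(a)_n=a(a+1)\cdots(a+n-1)$, set
\[
\alpha_n=16^n\frac{(1/2)_n(5/6)_n}{(2)_n(5/3)_n},\qquad
\beta_n=16^n\frac{(1/2)_n(7/6)_n}{(2)_n(4/3)_n}.
\]
Gessel's formula states that $q(O,O;2n)=\alpha_n$. It was proved with a computer by Kauers, Koutschan and Zeilberger \cite{KKZ}, and then without one by Bostan, Kurkova and Raschel \cite{BKR}. It leads to three further problems.

\begin{enumerate}[label={\rm(\Alph*)},ref={\rm(\Alph*)}]
\item\label{A} Find $q(P',P;n)$ for all $P$ and $P'$. In particular, Petkov\v sek and Wilf \cite[Section 2]{PW} conjectured that $q(O,(0,k);2n)$ is, for every $k$, a sum of two hypergeometric terms of a prescribed shape.

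\item\label{B} Decide for which $P$ and $P'$ these numbers have a closed form.

\item\label{C} Define $f_j(z)=(-1)^j(2j+1)z^j+2z^{j+1}\sum_{n\geq0}q(O,(0,j);2n)z^n$. Gessel conjectured in 2013 (see \cite[Section 6]{BKR}) that for every $j\geq1$,
\begin{equation}\label{eq:gessel2013}
f_j\left(\frac{s(1+s)^3}{(1+4s)^3}\right)=(-s)^j\frac{p_j(s)}{(1+4s)^{3/2+3j}},
\end{equation}
where $p_j$ is a polynomial of degree $3j+2$ with positive coefficients.
\end{enumerate}

A \emph{hypergeometric term} is a sequence $(a_n)$ such that $a_{n+1}/a_n$ is a rational function of $n$ for large $n$. We say that a sequence has a \emph{closed form} if, for some $d\geq 1$, its restriction to each residue class modulo $d$ is eventually a finite sum of hypergeometric terms. The case $d=1$ is the usual notion of \cite{PWZ}.

We solve all three problems. The map $P\mapsto\widehat P=(i-j,j+1)$ turns Gessel walks into simple walks in the cone $\mathcal C=\{(a,b)\in\ZZ^2: b>0,\ a+b>0\}$. Let $\mathfrak D$ be the group of the eight linear symmetries of the square lattice. Put
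\[
r(P',P;n)=\sum_{g\in\mathfrak D}\det(g)\,N_n(\widehat P-g\widehat P'),\qquad
N_n(a,b)=\binom{n}{\frac{n+a+b}2}\binom{n}{\frac{n+a-b}2},
\]
where $N_n(a,b)$ is the number of unconstrained simple walks with displacement $(a,b)$. The sum $r$ vanishes if $P$ or $P'$ lies on one of the lines $i=j$ and $i=2j+1$, and in particular if $P'=O$. Let $\varepsilon\in\{0,1\}$ be the parity of $i+i'$. It is the parity of the length of every walk from $P'$ to $P$.

\begin{thm}\label{thm:general}
For all $P,P'\in\NN^2$ there are effectively computable $A_1,\ldots,A_4\in\QQ(n)$ such that, for all large $n$,
\begin{multline*}
q(P',P;2n+\varepsilon)=\tfrac13\,r(P',P;2n+\varepsilon)+A_1(n)\alpha_n+A_2(n)\beta_n\\
+\sum_{m=0}^n\bigl(A_3(n)+mA_4(n)\bigr)(-1)^{n-m}3^m\binom nm\binom{3n}m.
\end{multline*}
\end{thm}

This follows from an explicit formula valid for every length, Theorem \ref{thm:exact} below.

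\begin{thm}\label{thm:closed}
Let $P,P'\in\NN^2$.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{it:class} The sequence $q(P',P;2n+\varepsilon)$ has a closed form if and only if both points lie on the line $i=0$, or both lie on the line $i=2j+1$.
\item\label{it:form} Put $k=j+j'$ in the first case and $k=j+j'+1$ in the second. Then for all $n\geq0$,
\[
q(P',P;2n)=\frac{r(P',P;2n)}3+16^n\frac{(1/2)_n}{(k+2)_n}
\left(\frac{(5/6)_n}{(k+5/3)_n}B_1(n)+\frac{(7/6)_n}{(k+4/3)_n}B_2(n)\right),
\]
where $B_1,B_2\in\QQ[n]$ have degrees exactly $2k$ and $2k-2$, with $B_2=0$ if $k=0$.
\item\label{it:single} The sequence is a single hypergeometric term if and only if $P=P'=O$.
\end{enumerate}
\end{thm}

For $P'=O$, part \ref{it:form} is the conjecture of Petkov\v sek and Wilf, including the degrees. As an example on the second line, the numbers $1,3,19,158,\ldots$ of closed walks at $(1,0)$ are
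\[
16^n\frac{(1/2)_n}{(3)_n}\left(\frac{2(48n^2+120n+55)}{135}\,\frac{(5/6)_n}{(8/3)_n}+\frac5{27}\,\frac{(7/6)_n}{(7/3)_n}\right).
\]

\begin{thm}\label{thm:gessel}
For every $j\geq0$, equation \eqref{eq:gessel2013} holds with the polynomial of degree $3j+2$
\[
p_j=(1+8s+4s^2)(1+s)^{3j}+2(1+2s)^4\,T_j,\qquad
T_j=\sum_{k=1}^j\binom{j+k}{2k}(1+s)^{3(j-k)}U_k,
\]
where
\begin{equation}\label{eq:Uk}
U_k=\sum_{l=0}^{k-1}\frac{k+3l+1}{(k+1)(2k-1)}\binom{k+1}{l}\binom{2k-1}{k+l}s^l\bigl(-(1+2s)^2\bigr)^{k-1-l}.
\end{equation}
All coefficients of $p_j$ are positive if $j\leq8$. For every $j\geq9$, the coefficient
\begin{equation}\label{eq:negative}
[s^{3j}]\,p_j=1+\tfrac23\,j(j+1)(19+64j-8j^2)
\end{equation}
is negative.
\end{thm}

\subsection*{Existing results in the literature}
Bostan and Kauers \cite{BK} proved that the complete generating function (GF) of walks starting at $O$ is algebraic, and van Hoeij parametrized it in the appendix of their article. Other proofs of algebraicity were given in \cite{BKR}, by Bousquet-M\'elou \cite{BM1}, and by Bernardi, Bousquet-M\'elou and Raschel \cite{BBR}, who also considered other starting points. Budd \cite{Budd} deduced Gessel's formula from a study of winding angles. He also obtained series of elliptic functions for walks in cones with both ends on certain half-lines. Elvey Price \cite{EP} determined the nature of the complete GF, in the variables marking the end point, for any starting point.

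Less was known about the numbers themselves. Sun \cite{Sun} proved two other conjectures of \cite{PW}, in which the end point moves with the length. For one given end point, a computer can decide whether a sum of hypergeometric terms exists; see \cite{Kou} for the point $(0,1)$. The work closest to ours is Bousquet-M\'elou's study \cite{BM2} of simple walks avoiding a quadrant, from a few starting points. She showed that the GFs with a fixed end point are, up to one third of a quadrant GF, rational in the length variable and in van Hoeij's parameter. She then found by computer that some end points give closed forms involving $\alpha_n$ and $\beta_n$, while others do not. To our knowledge, the conjecture of Petkov\v sek and Wilf for general $k$ and Problems \ref{B} and \ref{C} had remained open.

\subsection*{Method and organization of the article}
Section \ref{sec:mero} lifts the GFs to the universal covering of the kernel curve, following \cite{FIM,KR2,BKR}. The idea of first subtracting $r/3$, in order to cancel the orbit sum, comes from \cite{BM2}.

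In Section \ref{sec:exact} we attach to each point $P$ a polynomial $M_P(D)$. We show that $q-r/3$ is obtained by applying one fixed linear form to the product $M_PM_{P'}$. The proof uses a Fourier decomposition with cube roots of unity, an analytic counterpart of the one in \cite{Budd}.

The even part of $M_PM_{P'}$ always yields hypergeometric terms (Section \ref{sec:A}). The odd part, unless it is zero, never does (Section \ref{sec:B}). Section \ref{sec:C} treats Problem \ref{C} by Lagrange inversion. The classical facts that we use are stated in Appendix \ref{app}.

\section{Meromorphic continuation for an arbitrary starting point}\label{sec:mero}

\subsection*{Roadmap}
We recall the uniformization of the kernel curve and expand it at four special points. We then continue the boundary GFs to the whole plane. The variable $t\in(0,1/4)$ marks the length, and we write $z=t^2$ and $E=1/t$.

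\subsection*{Uniformization}
The kernel curve is
\begin{equation}\label{eq:curve}
x+\frac1x+xy+\frac1{xy}=E,\qquad\text{that is,}\qquad (1+y)\Bigl(xy+\frac1x\Bigr)=Ey.
\end{equation}

\begin{lem}[{\cite{KR1}, \cite[Sections 2 and 3]{BKR}}]\label{lem:unif}
The curve \eqref{eq:curve} is parametrized by elliptic functions $x(\om),y(\om)$, real on the real axis, with a real period $4h$ and a purely imaginary period $\tau$. They have the following properties.
\begin{enumerate}[label={\rm(\alph*)},ref={\rm(\alph*)}]
\item\label{ua} Modulo periods, $x$ has simple poles at $0,3h$ and simple zeros at $h,2h$, while $y$ has a double zero at $0$ and a double pole at $2h$. There are no other zeros or poles.
\item\label{ub} $|y|<1$ for $-1<\re(\om/h)<1$, and $|x|<1$ for $1/2<\re(\om/h)<5/2$.
\item\label{uc} The maps $\om\mapsto-\om$ and $\om\mapsto3h-\om$ send $(x,y)$ to $(1/(xy),y)$ and to $(x,1/(x^2y))$, respectively.
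\item\label{ud} $x'=x^2y-1/y$ and $y'=(1+y)(1/x-xy)$.
\end{enumerate}
\end{lem}

In the notation of \cite{BKR}, our variable is a real multiple of $7\om_2/8-\om$. The multiple is chosen so that the holomorphic form $dx/(x^2y-1/y)$ equals $d\om$, which is \ref{ud}.

\subsection*{Local expansions}
Put $w_{a,b}=x^a(xy)^b$, so that $w_{\widehat P}=x^{i+1}y^{j+1}$. By \ref{uc}, we have $w_{a,b}(-\om)=w_{-b,-a}(\om)$ and $w_{a,b}(3h-\om)=w_{a,-b}(\om)$. Hence
\begin{equation}\label{eq:rotation}
w_{a,b}(\om+h)=w_{-b,a}(\om).
\end{equation}
For any function $f$, write $\check f(u)=f(-u)$ and $f^{[k]}(u)=f(kh+u)$. Let $X=x^{[3]}$. Then
\begin{equation}\label{eq:local}
w_{a,b}^{[0]}=X^{-b}\check X^{a},\qquad w_{a,b}^{[1]}=X^{-a}\check X^{-b},\qquad
w_{a,b}^{[2]}=X^{b}\check X^{-a},\qquad w_{a,b}^{[3]}=X^{a}\check X^{b}.
\end{equation}
By \ref{ud}, $X'=X(\check X-1/\check X)$, so $X$ has residue $1$ at $0$. At $\om=-h/2$ we have $xy=\pm1$, so $x$ is positive between $-h$ and $0$. It follows that $h>0$.

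Squaring the differential equation gives $X'^2=(X^2-EX+1)^2-4X^2$. Therefore $1/X(u)$ is the compositional inverse of the series
\begin{equation}\label{eq:X}
u=\int_0^v\frac{d\xi}{\sqrt{(1-E\xi+\xi^2)^2-4\xi^2}}.
\end{equation}
It follows that $[u^{m-1}]X$ is a polynomial in $\QQ[E]$, of degree at most $m$ and with the parity of $m$. Its term in $E^m$ is $[u^{m-1}]\,E/(1-e^{-Eu})$. In particular, the Laurent coefficients of $w_{a,b}$ at the points of the lattice
\[
\Lambda=h\ZZ+\tau\ZZ
\]
are polynomials in $E$. Here and below, such polynomials are understood to have coefficients independent of $t$.

We shall need the Weierstrass function $\wp$ of $\Lambda$. Let $J_1=x+1/x$, $J_2=xy+1/(xy)$ and $J=J_1J_2+4$. By \eqref{eq:rotation} and \eqref{eq:local}, $J$ is $\Lambda$-periodic and has poles only on $\Lambda$, with leading term $-u^{-2}$. From \ref{ud} and $J_1+J_2=E$ we get $J_1'^2=J^2-4E^2$, and then $J'^2=(J^2-4E^2)(E^2+16-4J)$. With $\varpi=(E^2+16)/12$, this gives $\wp=\varpi-J$. Thus
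\begin{equation}\label{eq:wp}
\wp=\varpi-\frac{(1+y)^2}{y}-\frac{E^2y}{(1+y)^2},\qquad
\wp'^2=4(\wp+2\varpi)\bigl((\wp-\varpi)^2-4E^2\bigr).
\end{equation}

\subsection*{Cancelling the orbit sum}
Fix $P'$ and define
\[
Q_{i,j}=\sum_{n\geq0}\bigl(q(P',P;n)-\tfrac13r(P',P;n)\bigr)t^n,\qquad Q(x,y)=\sum_{i,j\geq0}Q_{i,j}x^iy^j.
\]
The second series converges for $|x|,|y|\leq1$. The numbers $r$ satisfy the step-by-step recurrence of the walks, and they vanish when $i=-1$ or $j=-1$. So, with $Q_{-1,j}=Q_{i,-1}=0$,
\begin{equation}\label{eq:rec}
Q_{i,j}=\sigma_{i,j}+t(Q_{i+1,j}+Q_{i-1,j}+Q_{i+1,j+1}+Q_{i-1,j-1}),\qquad i,j\geq0,
\end{equation}
where the constants $\sigma_{i,j}$ are given by
\begin{equation}\label{eq:w}
w:=\sum_{i,j\geq0}\sigma_{i,j}x^{i+1}y^{j+1}=w_{\widehat P'}-\frac13\sum_{g:\ g\widehat P'\in\mathcal C}\det(g)\,w_{g\widehat P'}.
\end{equation}
The last sum is zero if a reflection of $\mathfrak D$ fixes $\widehat P'$. Otherwise it equals $\pm(w_{a,b}-w_{b,a}+w_{-b,a})$ for some $a>b>0$. The map $f\mapsto\sum_{k=0}^3(f(kh+u)-f(kh-u))$ sends $w_{a,b}$ to its orbit sum $\sum_g\det(g)w_{g(a,b)}$. In both cases we conclude that
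\begin{equation}\label{eq:orbit}
\sum_{k=0}^3\bigl(w(kh+u)-w(kh-u)\bigr)=0.
\end{equation}

Put $R=t(Q(x,0)-Q(0,0))$ and $S=t(1+y)Q(0,y)$. Then \eqref{eq:rec} is equivalent to
\[
xy\bigl(1-t(x+1/x+xy+1/(xy))\bigr)Q(x,y)=w-R-S.
\]
We regard $S$ and $R$ as holomorphic functions of $\om$ on the two strips of Lemma \ref{lem:unif}\ref{ub}.

\begin{lem}\label{lem:cont}
The functions $R$ and $S$ extend meromorphically to $\CC$, with $R+S=w$ and $R(3h-\om)=R(\om)$. The function $S$ is even, has periods $\tau$ and $12h$, and satisfies
\begin{equation}\label{eq:shift}
S(\om)-S(\om-3h)=w(\om)-w(3h-\om).
\end{equation}
Its poles lie in $\Lambda$, and its principal parts have coefficients in $\QQ[E]$.
\end{lem}

\begin{proof}
On their strips, $S$ is even, $R(3h-\om)=R(\om)$, and both functions are $\tau$-periodic. On the intersection of the strips, $R+S=w$. The formula $S=w-R$ and evenness therefore extend $S$ to $|\re\om|<5h/2$. For $h/2<\re\om<5h/2$, the symmetry of $R$ is exactly \eqref{eq:shift}. This equation extends $S$ to $\CC$ and gives the claim on poles. Applying it four times and using \eqref{eq:orbit} gives the period $12h$.
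\end{proof}

\section{An exact formula for any two points}\label{sec:exact}

\subsection*{Statement of the result}
Let $\chi=e^{2\pi\ii/3}$ and $\delta=\chi-\chi^2=\ii\sqrt3$. With $X$ given by \eqref{eq:X}, define
\[
\mu_{a,b}(D)=\Res_{u=0}\,e^{Du}X(u)^aX(-u)^b\in\QQ[E,D].
\]
This polynomial is zero if $a+b\leq0$. Its monomials have total degree at most $a+b-1$, and congruent to $a+b-1$ modulo $2$. Moreover $\mu_{b,a}(D)=-\mu_{a,b}(-D)$.

Let $f^+$ and $f^-$ denote the even and odd parts in $D$ of a polynomial $f$. For $\widehat P=(a,b)$, set
\begin{equation}\label{eq:M}
M_P=M_{a,b}=2\mu^+_{b,-a}-\mu^+_{a,b}-\mu^+_{-b,a}+\delta\,(\mu^-_{a,b}-\mu^-_{-b,a}).
\end{equation}
A double subscript on $M$ always refers to the coordinates of $\widehat P$. We have $M_{a,a}=\delta\mu_{a,a}$, which is odd in $D$. For $a>b>0$, with $A=\mu_{a,b}$ and $B=\mu_{a,-b}$, the definition reads
\begin{equation}\label{eq:table}
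\begin{aligned}
M_{a,b}&=B^+-A^++\delta(A^--B^-),\\
M_{b,a}&=A^++2B^++\delta A^-,\\
M_{-b,a}&=2A^++B^++\delta B^-.
\end{aligned}
\end{equation}
The last line also holds for $b=0$.

Next, let $s=z+9z^2+\cdots$ and $Z=1+2z+\cdots$ be the series defined by
\begin{equation}\label{eq:sZ}
z=\frac{s(1+s)^3}{(1+4s)^3},\qquad Z^2=1+4s.
\end{equation}
These are the parameters used in \cite{BK,BKR,BM1}. As $z$ increases from $0$ to $1/16$, $s$ increases from $0$ to $1/2$. Put $c=(1+2s)^2$ and $\gamma=E/Z^3$, so that $\gamma^{-2}=s(1+s)^3$, and let
\begin{equation}\label{eq:phi02}
\phi_0=\frac{\gamma\,(c+4s)}{2\delta},\qquad \phi_2=-\frac{\delta}{2}\,\gamma^3sc^2.
\end{equation}
We define the other coefficients of $\Phi(u)=1/u+\sum_{m\geq0}\phi_mu^m$ by
\begin{equation}\label{eq:ode}
\Phi'(u)=-\Phi(-u)^2-2\phi_0\Phi(u).
\end{equation}
For $m\geq 1$, the coefficient of $u^{m-1}$ in this equation contains $\phi_m$ with the factor $m-2(-1)^m$, which vanishes only for $m=2$. Hence $\phi_m$ is a polynomial over $\QQ$ in $\phi_0$ and $\phi_2$. It is homogeneous of weight $m+1$ when $\phi_0$ and $\phi_2$ have weights $1$ and $3$. For instance, $\phi_1=-\phi_0^2$. Finally, let $\ell$ be the $\CC[E]$-linear form on $\CC[E,D]$ such that
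\[
\ell(D^m)=m!\,\phi_m.
\]

\begin{thm}\label{thm:exact}
For all $P,P'\in\NN^2$ and all $n\geq0$,
\[
q(P',P;n)=\frac13\,r(P',P;n)-\frac1{3\delta}\,[t^{n+1}]\,\ell(M_PM_{P'}).
\]
\end{thm}

For example, $M_O=3$. The case $P=P'=O$ is then Gessel's formula, by \eqref{eq:GH} below. For $P=(1,0)$ we have $M_P=-\delta D$, so $q(O,P;n)=[t^{n+1}]\phi_1$. This gives $1,5,37,\ldots$ for $n=1,3,5,\ldots$

\subsection*{Preliminary results}
For two functions of $t\in(0,1/4)$, we write $f\equiv g$ if $f-g$ is a polynomial in $E$.

\begin{lem}\label{lem:res}
We have $tQ_{i,j}\equiv\sum_{k=0}^2\Res_{kh}\,(S/w_{\widehat P})$.
\end{lem}

\begin{proof}
For $i,j\geq-1$, let
\[
v_{i,j}=\Res_0\frac{S}{x^{i+1}y^{j+1}}-(\Res_h+\Res_{2h})\frac{R}{x^{i+1}y^{j+1}}.
\]
Since $-R=S-w$, it suffices to prove that $tQ_{i,j}\equiv v_{i,j}$. We first show that equality holds when $\min(i,j)\leq0$.

If $i=-1$, the first function is even and the second is regular at $h$ and $2h$, so $v_{-1,j}=0$. If $j=-1$, the first function is regular at $0$ and the second is invariant under $\om\mapsto3h-\om$, so $v_{i,-1}=0$.

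By Lemma \ref{lem:unif}, the odd part of $1/x$ is $y'/(2(1+y))$. As $y$ has a double zero at $0$, every power series $f$ satisfies
\begin{equation}\label{eq:coef}
\Res_0\frac{f(y)}{xy^{j+1}}=[y^j]\frac{f(y)}{1+y}.
\end{equation}
The function $R/x$ is regular at $h$ and $2h$, so this gives $v_{0,j}=tQ_{0,j}$.

Now let $j=0$ and $i\geq1$. The first function is again regular at $0$. In the second, we may replace $1/y$ by its antisymmetric part under $\om\mapsto3h-\om$, which is $-x'/2$. Since $x$ has simple zeros at $h$ and $2h$, we get $v_{i,0}=[x^i]R=tQ_{i,0}$.

By \eqref{eq:curve} and \eqref{eq:rec}, the differences $\Delta_{i,j}=tQ_{i,j}-v_{i,j}$ satisfy
\[
\Delta_{i+1,j+1}=E\Delta_{i,j}-\sigma_{i,j}-\Delta_{i+1,j}-\Delta_{i-1,j}-\Delta_{i-1,j-1},\qquad i,j\geq0.
\]
Induction on $j$ shows that they all lie in $\QQ[E]$.
\end{proof}

There are eight non-trivial characters $\psi:\Lambda\to\{1,\chi,\chi^2\}$. For each of them, let $\Phi_\psi$ be the meromorphic function that satisfies $\Phi_\psi(u+\lambda)=\psi(\lambda)\Phi_\psi(u)$ for $\lambda\in\Lambda$, has simple poles on $\Lambda$ and no others, and has residue $1$ at $0$. These are classical elliptic functions of the second kind. Uniqueness follows from \ref{P1}.

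For existence, choose a basis $(\lambda_1,\lambda_2)$ of $\Lambda$ with $\psi(\lambda_1)=\chi$ and $|e^{\kappa\lambda_2}|<1$, where $\kappa=2\pi\ii/\lambda_1$. With $\mathfrak q=e^{\kappa\lambda_2/3}/\psi(\lambda_2)$, the function
\[
\Phi_\psi(u)=\kappa\sum_{m\in\ZZ}\frac{\mathfrak q^me^{\kappa u/3}}{\mathfrak q^{3m}e^{\kappa u}-1}
\]
has the required properties. Define $\ell_\psi$ from the Laurent coefficients of $\Phi_\psi$ in the same way as $\ell$. Expanding the terms $m\neq0$ in geometric series gives
\begin{equation}\label{eq:qexp}
\ell_\psi(f)=\ell^0_\kappa(f)-\kappa\sum_{m\geq1}\mathfrak q^m\sum_{\substack{l\in\ZZ,\ l\mid m\\ l\equiv1\ (\mathrm{mod}\ 3)}}\sgn(l)\,f(\kappa l/3).
\end{equation}
Here $\ell^0_\kappa(f)$ comes from the term $m=0$ and is a polynomial in $\kappa$ and $E$. For $m=1$ and $m=2$, the inner sums are
\begin{equation}\label{eq:firsttwo}
f(\kappa/3)\qquad\text{and}\qquad f(\kappa/3)-f(-2\kappa/3).
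\end{equation}

\begin{lem}\label{lem:Phi}
Let $t\in(0,1/4)$, and let $(s,Z)$ be any complex solution of \eqref{eq:sZ}. Then the series defined by \eqref{eq:phi02} and \eqref{eq:ode} is the expansion of one of the functions $\Phi_\psi$. If $Z$ is real, then $\psi(\tau)=1$.
\end{lem}

\begin{proof}
Start from $\Phi=\Phi_\psi$, with Laurent coefficients $\phi_m$, and put $\Psi(u)=-\Phi(-u)$. The function $\Phi'+\Psi^2+2\phi_0\Phi$ has multiplier $\psi$ and no pole, so \eqref{eq:ode} holds by \ref{P1}. In particular $(\phi_0,\phi_2)$ determines $\psi$. Comparing expansions at $0$ gives in the same way
\begin{equation}\label{eq:hesse}
\Phi\Psi=\wp-3\phi_0^2,\qquad \Phi^3-\Psi^3=6\phi_0\Phi\Psi+\eta,\qquad\text{where }\eta=6\phi_2+8\phi_0^3.
\end{equation}
By \eqref{eq:ode}, $\wp'=-\Phi^3-\Psi^3$. Squaring and using \eqref{eq:wp}, we obtain the polynomial identity
\begin{equation}\label{eq:flex}
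4(T+2\varpi)\bigl((T-\varpi)^2-4E^2\bigr)=4(T-3\phi_0^2)^3+\bigl(6\phi_0(T-3\phi_0^2)+\eta\bigr)^2.
\end{equation}
It says that the graph of $T\mapsto6\phi_0(T-3\phi_0^2)+\eta$ is an inflectional tangent of the Weierstrass cubic of $\Lambda$. By \ref{P2}, at most eight pairs $(\phi_0,\phi_2)$ satisfy \eqref{eq:flex}. So each such pair comes from some $\psi$.

We check that the pair \eqref{eq:phi02} satisfies \eqref{eq:flex}. For this pair, $\eta=(\gamma/\delta)^3(c+s)(c-8s)^2$. After the substitution $T=3\phi_0^2+\gamma^2N/3$, the right-hand side of \eqref{eq:flex} becomes $\gamma^6/27$ times
\begin{multline*}
4N^3-\bigl(3(c+4s)N-(c+s)(c-8s)^2\bigr)^2\\
=\bigl(4N-(c-8s)^2\bigr)\Bigl(\bigl(N-(c+s)(c+10s)\bigr)^2-36s(c+s)^3\Bigr).
\end{multline*}
Equation \eqref{eq:sZ} gives
\begin{equation}\label{eq:varpi}
12\varpi=\gamma^2(c^2+20cs-8s^2),\qquad E^2=\gamma^4s(c+s)^3.
\end{equation}
The three roots are therefore $T=-2\varpi$ and $T=\varpi\pm2E$, as required.

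If $Z$ is real, then $\phi_0$ and $\phi_2$ are purely imaginary, so $\overline{\Phi(\bar u)}=-\Phi(-u)$. The multipliers of the two sides along $\tau$ are $\psi(\tau)$ and $\psi(\tau)^{-1}$. Hence $\psi(\tau)=1$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:exact}}
Let $\psi_0$ be the character with $\psi_0(h)=\chi$ and $\psi_0(\tau)=1$. Put
\begin{align*}
S_0(\om)&=\tfrac13\bigl(S(\om)+S(\om+4h)+S(\om-4h)\bigr),\\
W(\om)&=\tfrac13\bigl(S(\om)+\chi^2S(\om+4h)+\chi S(\om-4h)\bigr).
\end{align*}
By Lemma \ref{lem:cont}, $S=S_0+W+\check W$, the function $S_0$ has period $4h$, and $W(\om+4h)=\chi W(\om)$. The right-hand side of \eqref{eq:shift} has period $4h$, so $W$ has period $3h$. Thus $W$ has multiplier $\psi_0$.

\smallskip
\emph{The end point.} The function $1/w_{\widehat P}$ is regular at $3h$, and the residues of the elliptic function $S_0/w_{\widehat P}$ sum to zero. So the contribution of $S_0$ to Lemma \ref{lem:res} is $-\Res_{3h}(S_0/w_{\widehat P})$. This depends on $S_0$ only through a principal part, and is therefore a polynomial in $E$.

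For the contribution of $W+\check W$, we use $1/w_{\widehat P}=w_{\widehat P}^{[2]}$ and move the three residues to $0$. This gives
\begin{equation}\label{eq:end}
tQ_{i,j}\equiv\Res_0\bigl(W\cdot\Pi[w_{\widehat P}]\bigr),\qquad
\Pi[f](u)=\sum_{k=0}^2\bigl(\chi^kf^{[k+2]}(u)-\chi^{-k}f^{[k+2]}(-u)\bigr).
\end{equation}
By \eqref{eq:local} and \eqref{eq:M}, we have $\Res_0(e^{Du}\,\Pi[w_{\widehat P}])=M_P(D)$. Equivalently, with $\partial=d/du$,
\begin{equation}\label{eq:pairing}
\Res_0\bigl(f\cdot\Pi[w_{\widehat P}]\bigr)=(M_P(\partial)f)(0)\qquad\text{for every $f$ regular at $0$}.
\end{equation}

\smallskip
\emph{The starting point.} Write $\sim$ for equality of principal parts at $u=0$, and let $f(u)=w(u)-w(3h-u)$. The function $S$ is regular at $0$ and at $h$. So \eqref{eq:shift} gives $S^{[4]}\sim f$, and evenness gives $S^{[-4]}\sim\check f$. Hence $3W\sim\chi^2f+\chi\check f$.

Since $w$ is regular at $h$, equation \eqref{eq:orbit} gives $w(2h+u)-w(2h-u)\sim\check f-f$. Therefore
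\[
\Pi[w]\sim(\check f-f)-\chi\check f+\chi^2f=\delta(\chi f+\chi^2\check f)\sim3\delta\,\check W.
\]
By \eqref{eq:table}, $M_{a,b}-M_{b,a}+M_{-b,a}=0$ for $a>b>0$. With \eqref{eq:w}, this yields $\Res_0(e^{Du}\,\Pi[w])=M_{P'}(D)$, which means that $\Pi[w](-u)\sim-M_{P'}(\partial)(1/u)$. By \ref{P1},
\[
W=-\frac1{3\delta}M_{P'}(\partial)\Phi_{\psi_0}.
\]
We insert this in \eqref{eq:end}. The principal part of $W$ contributes a polynomial in $E$, and \eqref{eq:pairing} applies to its regular part. We obtain
\begin{equation}\label{eq:main}
tQ_{i,j}\equiv-\frac1{3\delta}\,\ell_{\psi_0}(M_PM_{P'}).
\end{equation}

\smallskip
\emph{Identification of $\psi_0$.} Let $s\in(0,1/2)$ and $Z>0$ be the values at $t$ of the series in \eqref{eq:sZ}. By Lemma \ref{lem:Phi}, the solutions $(s,\pm Z)$ correspond to the two characters that are trivial on $\tau$, and $\psi_0$ is one of them. For $P=P'=O$, equation \eqref{eq:main} then reads
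\[
tQ_{0,0}\equiv\pm\frac{E(c+4s)}{2Z^3}=\pm\Bigl(\frac1{2t}+t+\cdots\Bigr).
\]
By continuity, the sign does not depend on $t$. It is $+$ because $q(O,O;0)=1$. Thus $\ell_{\psi_0}=\ell$. A polynomial in $E$ contains no positive power of $t$, so the theorem follows by extracting the coefficient of $t^{n+1}$ in \eqref{eq:main}.\qed

\section{Hypergeometric formulas (Problem \ref{A})}\label{sec:A}

\subsection*{Roadmap of the proof}
We prove Theorem \ref{thm:general} and Theorem \ref{thm:closed}\ref{it:form}. In this section and the next, $f=M_PM_{P'}$ and
\[
F^\pm=-\frac{t^{1-\varepsilon}}{3\delta}\,\ell(f^\pm).
\]
Theorem \ref{thm:exact} becomes
\begin{equation}\label{eq:Fpm}
q(P',P;2n+\varepsilon)=\tfrac13r(P',P;2n+\varepsilon)+[z^{n+1}](F^++F^-),\qquad n\geq0.
\end{equation}
The polynomials $f^+$ and $f^-/\delta$ have rational coefficients, and their monomials have total degree of parity $\varepsilon$. Moreover, by homogeneity,
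\begin{equation}\label{eq:phim}
\phi_m=(\delta\gamma)^{m+1}\times(\text{a polynomial in $\QQ[s]$ of degree at most $2m+2$}).
\end{equation}
Consequently
\[
F^+\in Z^{-3}\mathcal O,\qquad F^-\in\mathcal O,\qquad\text{where }\mathcal O=\QQ\Bigl[s,\frac1{s(1+s)(1+4s)}\Bigr].
\]
We first describe the coefficients of the series in these two spaces. We then read the exact degrees from the singularity at $z=1/16$.

\subsection*{Preliminary results}
We use two Darboux evaluations, which are deduced in \cite[Section 4]{BKR} from \cite{Vid}:
\begin{equation}\label{eq:GH}
\begin{aligned}
G&:=\frac{1+8s+4s^2}{Z^3}={}_2F_1\bigl(-\tfrac12,-\tfrac16;\tfrac23;16z\bigr)=1+2\sum_{n\geq0}\alpha_nz^{n+1},\\
H&:=\frac{1+2s+4s^2}{Z^3}={}_2F_1\bigl(-\tfrac12,\tfrac16;\tfrac13;16z\bigr)=1-4\sum_{n\geq0}\beta_nz^{n+1}.
\end{aligned}
\end{equation}
From \eqref{eq:sZ} we also have
\begin{equation}\label{eq:theta}
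\theta:=z\frac d{dz}=\frac{s(1+s)(1+4s)}{(1-2s)^2}\frac d{ds},\qquad 1-16z=\frac{(1-2s)^3(1+2s)}{(1+4s)^3}.
\end{equation}

\begin{lem}\label{lem:basis}
Let $\mathcal V_k=\{Z^{-3}\gamma^{2k}p(s):p\in\QQ[s],\ \deg p\leq4k+2\}$. If $F\in\mathcal V_k$, then there are $B_1,B_2\in\QQ[n]$ such that for all $n\geq0$,
\begin{equation}\label{eq:PW}
[z^{n+1}]F=16^n\frac{(1/2)_n}{(k+2)_n}
\left(\frac{(5/6)_n}{(k+5/3)_n}B_1(n)+\frac{(7/6)_n}{(k+4/3)_n}B_2(n)\right).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:theta},
\[
\theta G=\frac{2s(1+s)}{Z^3},\qquad K:=\frac{1-16z}{z}\,\theta H=-\frac{4(1-2s)^2(1+2s)}{(1+s)Z^3}.
\]
After multiplication by $(1+s)Z^3$, the functions $G,\theta G,H,K$ form a basis of the polynomials in $s$ of degree at most $3$. Since $s$ has degree $4$ over $\QQ(z)$, they are linearly independent over $\QQ(z)$.

We have $G,\theta G,H\in\mathcal V_0$ and $K\in\mathcal V_1$. Also, $\mathcal V_{l+1}$ contains $\mathcal V_l$ and $z^{-1}\mathcal V_l$. So the $4k+3$ functions
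\[
z^{-l}G,\quad z^{-l}\theta G,\quad z^{-l}H\quad(0\leq l\leq k),\qquad z^{-l}K\quad(0\leq l\leq k-1)
\]
form a basis of $\mathcal V_k$. Hence $[z^{n+1}]F$ is a combination over $\QQ[n]$ of the terms $\alpha_{n+l}$ and $\beta_{n+l}$ with $0\leq l\leq k$. Each of these has the form \eqref{eq:PW}, because $(a)_{n+k}=(a)_k(a+k)_n$.
\end{proof}

\begin{lem}\label{lem:cusps}
Let $\lambda_1$ be, up to sign, the shorter of $h$ and $\tau$, and let $\kappa=2\pi\ii/\lambda_1$. Let $\lambda_2$ be the other period, with the sign for which $|e^{\kappa\lambda_2}|<1$.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{cusp0} As $t\to0$, we have $e^{\kappa\lambda_2}\to0$ and $\kappa^2/E^2\to1$.
\item\label{cusp1} For $z$ close to $1/16$, we have $\lambda_1=\pm h$. The functions $\kappa^2$ and $e^{\kappa\lambda_2}$ extend holomorphically to $z=1/16$. At this point the first equals $-64$, and the second has a zero of order exactly $4$.
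\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:wp}, the invariants of $\Lambda$ satisfy
\[
\frac1{\mathbf j}=\frac{E^2(E^2-16)^4}{(E^4+224E^2+256)^3},\qquad
-\frac{18g_3}{g_2}=\frac{(E^2+16)(E^4-544E^2+256)}{E^4+224E^2+256}.
\]
The claims on $e^{\kappa\lambda_2}$ and $\kappa^2$ follow from \ref{P3}. In \ref{cusp1}, $\lambda_1$ is real because $\kappa^2<0$.
\end{proof}

\begin{lem}\label{lem:positive}
Let $P$ lie on the line $i=0$ or on the line $i=2j+1$. For $E=4$, the value $M_P(\ii\lambda)$ is a non-zero polynomial in $\lambda-2$ with non-negative coefficients. It is constant only for $P=O$.
\end{lem}

\begin{proof}
By \eqref{eq:local}, $x(u)=\check X$ and $y(u)=1/(X\check X)$. On the first line, $\widehat P=(-j,j+1)$ and $\mu_{j+1,-j}=(-1)^j$. So \eqref{eq:table} and \eqref{eq:coef} give
\[
M_P=2\mu_{j+1,j}^++(-1)^j=[y^j]\frac{1+2\cosh(Du)}{1+y},
\]
where $u^2$ is regarded as a power series in $y$. On the second line, $M_P=\delta\Res_0(e^{Du}y^{-j-1})$.

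These are polynomial identities in $E$, so we may set $E=4$. The formal series $y=-u^2+\cdots$ satisfies $y'^2=E^2y^2-4y(1+y)^2$, which for $E=4$ gives $y=-\tan^2u$. Put $\xi=\ii\tan u$ and $Y_\lambda=\exp(\lambda\artanh\xi)$. Then $y=\xi^2$, $e^{\ii\lambda u}=Y_\lambda$, and $(1-\xi)Y_\lambda=(1+\xi)Y_{\lambda-2}$. In the two cases we find, respectively,
\[
M_P(\ii\lambda)=[\xi^{2j}]\frac{1-\xi^2+2(1+\xi)^2Y_{\lambda-2}}{1-\xi^4},\qquad
M_P(\ii\lambda)=\sqrt3\,[\xi^{2j+1}]\frac{Y_{\lambda-2}}{(1-\xi)^2}.
\]
Since $1-\xi^2+2(1+\xi)^2=3+4\xi+\xi^2$ and $\artanh\xi=\xi+\xi^3/3+\cdots$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:general}}
The function $1/z$ vanishes at $s=-1/4$ and at $s=\infty$. So every element of $Z^{-3}\mathcal O$ lies in $z^m\mathcal V_k$ for some $m$ and $k$. By Lemma \ref{lem:basis}, $[z^{n+1}]F^+=A_1(n)\alpha_n+A_2(n)\beta_n$ for large $n$.

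For $\varphi\in\mathcal O$, let $I_n(\varphi)=\Res_{s=0}\varphi z^{-n}\,ds$. Then $[z^{n+1}]F^-=I_n(F^-z^{-2}\,dz/ds)$. Exact forms have no residue, so $I_n$ vanishes on
\[
\frac{d\varphi}{ds}-n\varphi\Bigl(\frac1s+\frac3{1+s}-\frac{12}{1+4s}\Bigr).
\]
For $\varphi=(s-s_0)^{-m}$, with $m\geq1$ and $s_0\in\{0,-1,-1/4\}$, this function has a pole of order $m+1$ at $s_0$. Its other poles are simple, and it vanishes at infinity. For $\varphi=s^m$ with $m\geq1$, it has simple finite poles and a polynomial part of degree $m-1$. In each case the leading coefficient is a polynomial of degree one in $n$.

These relations reduce any element of $\mathcal O$, over $\QQ(n)$, to a combination of three simple poles. The relation given by $\varphi=1$ removes the pole at $-1/4$. What remains is a combination of
\begin{align*}
I_n\Bigl(\frac1{s(1+s)}\Bigr)&=\sum_{m=0}^n(-1)^{n-m}3^m\binom nm\binom{3n}m,\\
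I_n\Bigl(\frac1s\Bigr)&=\frac1n\sum_{m=0}^nm\,(-1)^{n-m}3^m\binom nm\binom{3n}m.
\end{align*}
Both values are obtained by expanding $(s/z)^n=(1+3s/(1+s))^{3n}$. We conclude by \eqref{eq:Fpm}.\qed

\subsection*{Proof of Theorem \ref{thm:closed}\ref{it:form}}
On the line $i=0$, the polynomial $M_P$ is even in $D$ and has total degree at most $2j$. On the line $i=2j+1$, it is odd and has total degree at most $2j+1$. In both cases of the theorem, $f$ is therefore a rational combination of monomials $E^{2l}D^{2m}$ with $l+m\leq k$. Thus $F^-=0$. By \eqref{eq:phim}, such a monomial contributes to $F^+$ an element of $z^{-l}\mathcal V_m\subset\mathcal V_k$. Lemma \ref{lem:basis} now gives the formula, and only the degrees remain.

Apply \eqref{eq:qexp} to $\psi_0$, with $\lambda_1=h$. By Lemma \ref{lem:cusps}\ref{cusp1}, $\mathfrak q$ is the product of $(1-16z)^{4/3}$ and a function that is holomorphic and non-zero at $1/16$. Grouping the terms according to $m$ modulo $3$, we get
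\[
F^+=F_0+(1-16z)^{4/3}F_1+(1-16z)^{8/3}F_2,
\]
with $F_0,F_1,F_2$ holomorphic at $1/16$. By \eqref{eq:firsttwo}, $F_1(1/16)$ and $F_2(1/16)$ are non-zero multiples of $f(8\ii/3)$ and $f(8\ii/3)-f(16\ii/3)$, taken at $E=4$. By Lemma \ref{lem:positive}, both are non-zero when $k\geq1$.

The only finite non-zero singularity of $F^+$ is $1/16$. By \ref{P5}, the sequence $16^{-n}[z^{n+1}]F^+$ has an asymptotic expansion
\begin{equation}\label{eq:asympt}
n^{-7/3}(a_0+a_1/n+\cdots)+n^{-11/3}(b_0+b_1/n+\cdots),\qquad a_0b_0\neq0.
\end{equation}
After division by $16^n$, the two terms of \eqref{eq:PW} have expansions in integer steps, starting with $n^{\deg B_1-2k-7/3}$ and $n^{\deg B_2-2k-5/3}$. These exponents are distinct modulo $1$. Comparing with \eqref{eq:asympt} gives $\deg B_1=2k$ and $\deg B_2=2k-2$. For $k=0$ we have $F^+=G/2$, so $B_1=1$ and $B_2=0$.\qed

\section{There are no other closed forms (Problem \ref{B})}\label{sec:B}

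\subsection*{Roadmap of the proof}
In \eqref{eq:Fpm}, both $r$ and the coefficients of $F^+$ have closed forms. We show that a closed form for the coefficients of $F^-$ forces $F^-$ to be rational in $z$. Rationality imposes two numerical conditions on $f^-$. We then check that these conditions fail outside the two families of Theorem \ref{thm:closed}.

\subsection*{Preliminary results}

\begin{lem}\label{lem:A4}
Let $F\in\CC(s)\setminus\CC(z)$. Then $F$ has four distinct conjugates over $\CC(z)$. Its Puiseux expansion at $s=1/2$, in powers of $1-16z$, contains exponents from both $1/3+\ZZ$ and $2/3+\ZZ$.
\end{lem}

\begin{proof}
By \eqref{eq:sZ} and \eqref{eq:theta}, the covering $s\mapsto z$ has degree $4$ and is branched only over $0$, $1/16$ and $\infty$. Each local monodromy is a $3$-cycle. The monodromy group is thus the alternating group on the four branches $s_0,\ldots,s_3$, and it acts irreducibly on the hyperplane $\sum a_m=0$ of $\CC^4$.

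On this hyperplane, the map $(a_m)\mapsto\sum a_mF(s_m)$ is non-zero and its kernel is invariant. So it is injective, and the $F(s_m)$ are distinct. Let $s_1,s_2,s_3$ be the branches that meet at $s=1/2$. Then $\sum_{m=1}^3\chi^{\pm m}F(s_m)\neq0$ for both signs, which is the second claim.
\end{proof}

\begin{lem}\label{lem:rational}
Let $F\in\CC(s)$ have no pole outside $\{0,-1,-1/4,1/2,\infty\}$. Suppose that along some arithmetic progression $dn+n_0$, the coefficients of $F$ in $z$ are eventually a sum of $m\geq0$ hypergeometric terms. Then $F\in\CC(z)$.
\end{lem}

\begin{proof}
We use induction on $m$. The series $F$ continues analytically to $\CC\setminus(\{0\}\cup[1/16,\infty))$. If $m=0$, then $\sum_{\zeta^d=1}\zeta^{-n_0}F(\zeta z)$ is a Laurent polynomial. The terms with $\zeta\neq1$ are holomorphic at $1/16$, so $F$ is too. By Lemma \ref{lem:A4}, $F\in\CC(z)$.

Let $m\geq1$, and let $a_n$ be one of the terms. There is a non-zero operator $\mathcal L=\pi_1(\theta)-z^d\pi_2(\theta)$, with polynomials $\pi_1$ and $\pi_2$, which maps $\sum a_nz^{dn+n_0}$ to a polynomial. By \eqref{eq:theta}, $\mathcal LF$ satisfies the hypotheses of the lemma with at most $m-1$ terms. Hence $\mathcal LF\in\CC(z)$.

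It follows that $\mathcal L$ annihilates the two parts of the Puiseux expansion of $F$ with exponents in $1/3+\ZZ$ and in $2/3+\ZZ$. The leading coefficient of $\mathcal L$ is a power of $z$ times a non-zero polynomial of the form $a-bz^d$, so it has at most a simple zero at $1/16$. By \ref{P4}, one of the two parts is zero. Lemma \ref{lem:A4} again gives $F\in\CC(z)$.
\end{proof}

\begin{lem}\label{lem:conditions}
Suppose that $f^-$ has total degree at most $d$. Let $f_d(D)$ be its homogeneous part of degree $d$, evaluated at $E=1$. If $F^-\in\CC(z)$, then $f_d(1/3)=f_d(2/3)=0$.
\end{lem}

\begin{proof}
The function $G^2\in\CC(s)$ equals $1$ at $s=0$ and $-1/3$ at $s=-1$, so it is not in $\CC(z)$. By Lemma \ref{lem:A4}, for all small $t>0$ the eight solutions of \eqref{eq:sZ} give eight different values of $\phi_0=EG/(2\delta)$. By Lemma \ref{lem:Phi}, they correspond to all eight characters. Since $F^-\in\CC(z)$, it follows that $\ell_\psi(f^-)$ does not depend on $\psi$.

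Take the basis of Lemma \ref{lem:cusps}\ref{cusp0}, with the sign for which $\kappa/E\to1$. The three characters with $\psi(\lambda_1)=\chi$ have the same $\kappa$, and their parameters $\mathfrak q$ are the three cube roots of $e^{\kappa\lambda_2}$. So in the expansion \eqref{eq:qexp} of $\ell_\psi(f^-)$, the sum over $m\equiv1$ and the sum over $m\equiv2$ modulo $3$ both vanish.

Divide these two sums by $\mathfrak qE^d$ and $\mathfrak q^2E^d$, and let $t\to0$. The inner sums are $O(m^{d+1}E^d)$ uniformly and $\mathfrak q\to0$, so only the terms \eqref{eq:firsttwo} survive. We get $f_d(1/3)=0$ and $f_d(1/3)=f_d(-2/3)$. Since $f_d$ is odd, the lemma follows.
\end{proof}

\subsection*{Completing the proof of Theorem \ref{thm:closed}}
Assume that $P$ and $P'$ are not both on the line $i=0$, and not both on the line $i=2j+1$. By Lemmas \ref{lem:rational} and \ref{lem:conditions}, part \ref{it:class} will follow once we find $d\geq\deg f^-$ such that $f_d(1/3)$ or $f_d(2/3)$ is non-zero.

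\smallskip
\emph{Leading forms.} The part of degree $a+b-1$ of $\mu_{a,b}$, at $E=1$, is obtained by replacing $X$ by $1/(1-e^{-u})$. With $\xi=e^u$, it equals
\[
\Res_{\xi=1}\frac{(-1)^b\,\xi^{D+a-1}}{(\xi-1)^{a+b}}=\frac{(-1)^b}{(a+b-1)!}\prod_{m=1-b}^{a-1}(D+m).
\]
Let $\nu\in\{1/3,2/3\}$. For $1\leq b\leq a$, put $\Sigma_{b,a}=\sum_{m=b}^{a-1}\artanh(\nu/m)$. For $A=\mu_{a,b}$ and $B=\mu_{a,-b}$, the leading forms of the even and odd parts take the following values at $D=\nu$, where $C,C'>0$:
\begin{equation}\label{eq:leading}
\begin{aligned}
(A^+,A^-)&:\quad -C\,(\sinh\Sigma_{b,a},\ \cosh\Sigma_{b,a})&&(a\geq b\geq1),\\
(B^+,B^-)&:\quad (-1)^bC'\,(\cosh\Sigma_{b+1,a},\ \sinh\Sigma_{b+1,a})&&(a>b\geq0).
\end{aligned}
\end{equation}
Together with \eqref{eq:table}, this shows that $M_P^-=0$ exactly on the line $i=0$, and that $M_P^+=0$ exactly on the line $i=2j+1$. It also shows that whenever $M_P^+$ or $M_P^-$ is non-zero, its leading form does not vanish at $\nu$.

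For $P$ off the two lines, let $\rho_P$ be the value at $\nu$ of the leading form of $M_P^-/\delta$, divided by that of $M_P^+$. There are four cases:
\[
\begin{array}{l|c|l}
\widehat P&\deg M_P^+-\deg M_P^-&\rho_P\\\hline
(a,b),\ a>b\geq1&0&-\coth\Sigma_{b,a}<-1\\
(b,a),\ a>b\geq1&0&\coth\Sigma_{b,a}>1\\
(0,a),\ a\geq2&0&\frac13\tanh\Sigma_{1,a}\in(0,1)\\
(-b,a),\ a-2\geq b\geq1&2b&\text{of sign }(-1)^{b+1}
\end{array}
\]

\smallskip
\emph{Reduction to symmetric pairs.} We have $f^-=M_P^+M_{P'}^-+M_P^-M_{P'}^+$, and by our assumption the two products are not both zero. Let $d$ be the larger of their degrees. If only one product has degree $d$, then $f_d(1/3)\neq0$ and we are done.

Otherwise, both points appear in the table, with the same entry in the middle column. We are done unless $\rho_P+\rho_{P'}=0$ for both values of $\nu$. According to the table, this requires, up to exchanging the points, that $\widehat P=(a,b)$ and $\widehat P'=(b',a')$, with $a>b\geq1$, $a'>b'\geq1$ and
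\[
\Sigma_{b,a}=\Sigma_{b',a'}\qquad\text{for $\nu=1/3$ and for $\nu=2/3$.}
\]

Let $I$ and $I'$ be the two intervals of summation, and suppose that $I\neq I'$. Neither contains the other, since the terms are positive. So the sets $I\setminus I'$ and $I'\setminus I$ are non-empty, and one lies entirely to the left of the other. Now $\artanh(2\xi)/\artanh\xi$ is strictly increasing on $(0,1/2)$, because the ratios $2,8,32,\ldots$ of the Taylor coefficients are increasing. The sums over the two sets therefore cannot agree for both values of $\nu$. Thus $I=I'$ and $\widehat P'=(b,a)$.

\smallskip
\emph{Symmetric pairs.} For $\widehat P=(a,b)$ and $\widehat P'=(b,a)$, equation \eqref{eq:table} gives
\[
f^-/\delta=3A^-B^+-A^+B^--2B^+B^-.
\]
We now take $d=2a-2$. The last product has degree less than $d$. By \eqref{eq:leading},
\[
f_d(\nu)=\pm\,\delta\,CC'\,(3\cosh\Sigma_{b,a}\cosh\Sigma_{b+1,a}-\sinh\Sigma_{b,a}\sinh\Sigma_{b+1,a})\neq0.
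\]
This proves part \ref{it:class}.

\smallskip
For part \ref{it:single}, it remains to exclude the pairs of part \ref{it:form} with $k\geq1$. The expansion of $16^{-n}r(P',P;2n)$ contains only integer powers of $n$. So by \eqref{eq:asympt}, the expansion of $16^{-n}q(P',P;2n)$ contains both $n^{-7/3}$ and $n^{-11/3}$. By Stirling's formula, the exponents in the expansion of a single hypergeometric term differ by integers. This completes the proof.\qed

\section{Gessel's conjectures of 2013 (Problem \ref{C})}\label{sec:C}

\subsection*{Roadmap of the proof}
Here $P'=O$, so that $r=0$ and $w=xy$. The definition of $f_j$ gives
\begin{equation}\label{eq:L}
\sum_{j\geq0}z^{-j}f_j(z)\,y^j=\frac{L}{1+y},\qquad\text{where }L=\frac{1-y}{1+y}+2tS.
\end{equation}
Up to normalization, $L$ is the invariant of \cite{BBR}. The cubic equation and the rational parametrization below are variants of those in \cite{BK,BM1,BBR}. We derive them in a form suited to Lagrange inversion, and then examine the signs of the coefficients.

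\subsection*{A cubic equation}
By \eqref{eq:curve}, $L=1-2t(R+1/x)$. So $L$ is even and invariant under $\om\mapsto3h-\om$. In the strip $0\leq\re\om\leq3h/2$, its only pole modulo $\tau$ is a simple pole at $h$, with residue $-2t$ by \eqref{eq:local}.

The function $V=\Phi(\om)+\Phi(-\om)-2\phi_0$, where $\Phi=\Phi_{\psi_0}$, has the same symmetries and the same pole, with residue $\delta$. Moreover $V(0)=0$, while $L(0)=1+2zQ_{0,0}=G$. By \ref{P1},
\[
L=G-2tV/\delta.
\]
Since $V+2\phi_0=\Phi-\Psi$, the identities \eqref{eq:hesse} give $\wp=2\phi_2/V-\phi_0^2-2\phi_0V-V^2/3$. Define $U$ and $\zeta$ by
\[
V=-\delta\gamma c^2U,\qquad -\frac{y}{(1+y)^2}=(1+s)^3\zeta.
\]
Then
\begin{equation}\label{eq:LU}
Z^3L=c+4s+2c^2U.
\end{equation}
Comparing the above expression of $\wp$ with \eqref{eq:wp}, and using \eqref{eq:varpi}, we obtain
\begin{equation}\label{eq:cubic}
\frac sU+(c+4s)c^2U+c^4U^2=\frac s\zeta+s(c-2s)+(c+s)^3\zeta.
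\end{equation}

\subsection*{Proof of Theorem \ref{thm:gessel}}
By the implicit function theorem, \eqref{eq:cubic} has a unique solution $U(\zeta)$ that tends to $0$ with $\zeta$. Substitution shows that it is parametrized by
\[
\zeta=\frac{\xi}{(1-c\xi)^2(1+s\xi)},\qquad U=\frac{\xi(1+s\xi)}{1-c\xi}.
\]
Indeed, by homogeneity in $c$ and $s$ it is enough to check this for $c=1$. Both sides of \eqref{eq:cubic} then equal
\[
\frac s\xi-\frac{s(1+s)}{1+s\xi}+\frac{(1+s)^2}{(1-\xi)^2}-\frac{1+s}{1-\xi}-2s^2-s(1-\xi)+s^2(1-\xi)^2.
\]
Lagrange inversion gives
\[
[\zeta^k]U=\frac1k[\xi^{k-1}]\Bigl((1+s\xi)^{k+1}(1-c\xi)^{2k-2}+s\xi(1+s\xi)^k(1-c\xi)^{2k-1}\Bigr).
\]
The coefficient of $s^l(-c)^{k-1-l}$ in this expression is
\[
\frac1k\binom{k+1}l\binom{2k-1}{k+l}\Bigl(\frac{k+l}{2k-1}+\frac l{k+1}\Bigr),
\]
so $[\zeta^k]U$ is the polynomial $U_k$ of \eqref{eq:Uk}. Next,
\[
[y^j]\,\frac1{1+y}\Bigl(\frac{-y}{(1+y)^2}\Bigr)^k=(-1)^j\binom{j+k}{2k}.
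\]
Equations \eqref{eq:L} and \eqref{eq:LU} now give $f_j=(-z)^jZ^{-3}(1+s)^{-3j}p_j$, which is \eqref{eq:gessel2013}.

The $k$th term of $T_j$ has degree at most $3j-k-2$. Since $U_1=1$ and $U_2=-(1+2s+4s^2)$, we have for $j\geq1$
\[
T_j=\binom{j+1}2s^{3j-3}+(7-j)\binom{j+1}3s^{3j-4}+\text{(terms of lower degree)}.
\]
So $p_j$ has degree $3j+2$, and
\[
[s^{3j}]\,p_j=1+24j+4\binom{3j}2+64\binom{j+1}2+32(7-j)\binom{j+1}3.
\]
This simplifies to \eqref{eq:negative}. It equals $913$ for $j=8$ and $-3179$ for $j=9$, and it is decreasing for $j\geq9$.

\begin{table}[ht]
\small
\begin{tabular}{|c|p{0.86\textwidth}|}
\hline
$j$&Coefficients of $T_j$, by increasing degree\\\hline
1&1\\
2&2, 7, 5, 3\\
3&3, 20, 48, 61, 52, 16, 6\\
4&4, 39, 157, 360, 541, 533, 349, 194, 30, 10\\
5&5, 64, 359, 1195, 2674, 4240, 4924, 4344, 2722, 1099, 556, 40, 15\\
6&6, 95, 681, 2971, 8904, 19498, 32365, 41634, 41515, 32205, 20747, 10005, 2141, 1393, 35, 21\\
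7&7, 132, 1150, 6201, 23326, 65229, 140894, 240765, 330113, 367459, 335528, 245268, 137430, 70824, 33384, 1422, 3192, 0, 28\\
8&8, 175, 1793, 11506, 52087, 177352, 472396, 1009932, 1763269, 2544789, 3056631, 3053562, 2548479, 1830914, 1097250, 442844, 164750, 113510, $-8418$, 6804, $-84$, 36\\\hline
\end{tabular}
\medskip
\caption{The polynomials $T_j$ of Theorem \ref{thm:gessel}, expanded from \eqref{eq:Uk}.}
\label{table}
\end{table}

It remains to treat $j\leq8$. The coefficients of $(1+8s+4s^2)(1+s)^{3j}$ are positive in all degrees up to $3j+2$. For $j\leq7$, Table \ref{table} shows that $T_j$ has non-negative coefficients, so those of $p_j$ are positive. For $j=8$, it shows that the only negative coefficient of $(1+2s)^4T_8$ is $-192$, in degree $24$. We have just seen that $[s^{24}]\,p_8=913$, and the proof is complete.\qed

\section{Conclusion}

Theorem \ref{thm:exact} reduces the enumeration of Gessel walks between two points to a product of two polynomials, one for each point. Closed forms occur exactly when this product is even. Gessel's formula is the case in which it is constant, and the cancellation in \eqref{eq:firsttwo} then explains why $\beta_n$ is absent.

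Our arguments are analytic, and they give no combinatorial reason for the role of the lines $i=0$ and $i=2j+1$. It would also be natural to try the same method on other cones whose opening is a multiple of $45^\circ$, with characters of other orders. We have not carried this out.

\appendix

\section{Some classical facts}\label{app}

We refer to \cite{Sil,WW} for the first three facts, to \cite{Ince} for the fourth, and to \cite[Chapter VI]{FS} for the fifth.

\begin{enumerate}[label={\rm(P\arabic*)},ref={\rm(P\arabic*)}]
\item\label{P1} Suppose that the translations of a lattice multiply an entire function by constants of modulus $1$. Then the function is constant. It is zero if one of these multipliers differs from $1$.

\item\label{P2} A smooth Weierstrass cubic has nine flexes, one of them at infinity. It therefore has eight non-vertical inflectional tangents.

\item\label{P3} Let a lattice have invariants $g_2,g_3$ and $\mathbf j=1728g_2^3/(g_2^3-27g_3^2)$. Let $(\lambda_1,\lambda_2)$ be a basis in which $\lambda_1$ is a shortest non-zero vector. Put $\kappa=2\pi\ii/\lambda_1$ and $\mathfrak p=e^{\kappa\lambda_2}$, and suppose that $|\mathfrak p|<1$. Then
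\[
12g_2=\kappa^4(1+240\mathfrak p+\cdots),\qquad 216g_3=-\kappa^6(1-504\mathfrak p-\cdots),
\]
where both series converge in the unit disk. For large $|\mathbf j|$, the number $\mathfrak p$ is given by a convergent power series $1/\mathbf j+744/\mathbf j^2+\cdots$.

\item\label{P4} Suppose that a linear differential operator has holomorphic coefficients near a point, and that its leading coefficient has at most a simple zero there. Then at most one root of its indicial polynomial at that point is not an integer.

\item\label{P5} Suppose that an algebraic power series has a single singularity $z_0$ on its circle of convergence. Then the full asymptotic expansion of its coefficients is obtained by extracting coefficients term by term from its Puiseux expansion at $z_0$. For $a\notin\NN$, the coefficient $[z^n](1-z)^a$ has an expansion $n^{-a-1}(1+a_1/n+\cdots)/\Gamma(-a)$.
\end{enumerate}

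\end{document}
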